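# Cut-and-paste proofs of all the recurrences for an irreducible family of trees

Claude

*Autonomous unpublished manuscript*

Foata and Zeilberger [FZ97] proved the recurrence
$$3(2n-1)s(n)=(n+1)s(n+1)+(n-2)s(n-1)\qquad(n\ge2)\tag{1}$$
for the Schröder numbers by reading its two sides as sets of pointed trees. They gave a short list of rules, each of which cuts a tree in a few places and pastes the pieces together again. Their model was Rémy's proof [Re85] of the Catalan recurrence
$$2(2n-1)c(n)=(n+1)c(n+1)\qquad(n\ge1).\tag{2}$$
Similar proofs have since been found one family at a time: for Schröder paths [Su98], Motzkin trees ([DP02], [BBJ17]) and $d$-ary trees [Ma21]; see also [Le23]. Yet every context-free family of trees satisfies a linear recurrence with polynomial coefficients, its series being algebraic [Co64]. Bacher, Bodini and Jacquot [BBJ17] name the combinatorial interpretation of these recurrences as the obstacle to a general method, and warn that it may not always be possible.

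We show that it is possible for *every* such recurrence of *every* family of trees given by a strongly connected branching grammar. The rules are allowed to search for the places where they cut, as the "repointing" of [BBJ17] does. Neither the search nor the connectedness can be dispensed with.

The plan of the proof is that of Fiore and Leinster [FL05], who explained Blass's "seven trees in one" [Bl95]: establish the identity with subtraction allowed, then cancel. Their cancellation rests on a set of trees absorbing copies of itself, which cannot happen when sizes are preserved, so that step has to be replaced. For regular languages of words, Béal, Lombardy and Sakarovitch [BLS06] obtained a finite-state bijection from the equality of generating series. Their bijection may rewrite every letter, whereas ours changes a bounded number of nodes.

Recall that a *grammar* consists of finitely many *types* $1,2,\dots$ and finitely many *labels*. Each label has a type, a list of types for its sons, and a *weight*, which is a nonnegative integer. A *tree* is a labelled plane tree that obeys those lists. Its type is that of its root, and its *size* is the sum of its weights. We assume that each type has at least one tree, and finitely many of each size. The grammar is *irreducible* if it is *connected* (each type can occur below each type) and *branching* (some label has two sons or more).

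The well-weighted trees of [FZ97] come from an irreducible grammar with two types, "any tree" and "not a leaf". Another example is given by plane trees whose numbers of sons lie in a prescribed eventually periodic set containing $0$ and some integer larger than $1$, once each list of sons is coded as a chain. For instance, the number $d(n)$ of trees with $n$ leaves whose interior nodes have two or three sons ([OEIS], A001002) satisfies
$$5n(n+1)d(n+1)=11n(2n-1)d(n)+3(3n-2)(3n-4)d(n-1)\qquad(n\ge2).$$
Table 1 lists both sequences.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $s(n)$ | 1 | 1 | 3 | 11 | 45 | 197 | 903 | 4279 | 20793 |
| $d(n)$ | 1 | 1 | 3 | 10 | 38 | 154 | 654 | 2871 | 12925 |

Table 1

Fix a type $i$. Consider the trees of type $i$ with $k\ge0$ marked nodes, the label of each marked node lying in a prescribed nonempty set, and with the size shifted by a constant. The marks are ordered, and may be required to be distinct. A *pointed class* is a finite disjoint union of such sets. The three terms of (1), as interpreted in [FZ97], are pointed classes.

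If $a(n)$ counts the trees of type $i$, then $n^ka(n)$ counts a pointed class: put each mark on a node in as many ways as its weight. Hence any linear recurrence for $a(n)$ with coefficients in $\mathbb Z[n]$ equates the sizes of two pointed classes, once its negative terms are moved to the other side.

We now say which bijections are admitted. An *object* is a plane tree labelled over some finite alphabet with integer weights. Marks and names of summands are recorded in the labels. Pairs and shifts of size are realized by an extra root. A *class* is a set of objects that is recognized by a finite tree automaton (equivalently, defined in monadic second-order logic) and has finitely many objects of size at most $n$, for each $n$.

A *rule* consists of a formula $\psi(v_1,\dots,v_k)$ of that logic and a fixed recipe. When the nodes $v_1,\dots,v_k$ satisfy $\psi$, they are deleted. The resulting pieces, each used once and left intact, are then pasted to one another and to a fixed list of new nodes. A *surgery* is a size-preserving bijection between two classes, given by finitely many rules, such that exactly one rule applies to each object, at exactly one tuple of nodes. The bijections of [Re85] and [FZ97] are surgeries.

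The result of a rule can be interpreted in the original object, and conversely. The standard properties of monadic second-order logic on trees [CE12] therefore give the following facts. Surgeries can be composed, inverted and restricted to subclasses. The image of a class under a rule is a class. A surgery is computable in linear time. It is decidable whether a given list of rules is a surgery between two given classes. Thus a surgery is a finite proof of an identity, which can be checked without any counting.

**Theorem.** *Let $P$ and $Q$ be pointed classes over the trees of one type of an irreducible grammar. Suppose that they have the same number of objects of size $n$ for all $n\ge n_0$. Then there is a surgery between their objects of size at least $n_0$. In particular, every linear recurrence with polynomial coefficients satisfied by the number of those trees can be proved by a surgery.*

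By decidability, the surgery can be found by exhaustive search. We obtain no useful bound on the number of its rules.

Connectedness cannot be dropped. Colour all the nodes of a binary tree red if it has an even number of leaves, and blue otherwise. This family has a grammar and satisfies (2). But a bijection for (2) must change the colour of every node, so it is not a surgery.

Nor can the cuts be confined, as they are in [Re85] and [FZ97], to a bounded distance $r$ from the root and the marks. Two applications of (2) give
$$n\,c(n)+2c(n-1)=8(2n-5)c(n-2)\qquad(n\ge3).$$
A bijection for this recurrence must remove two leaves from every leaf-pointed tree with $n$ leaves. Let the marked leaf be a son of the root, and let all the other leaves be deeper than $r$. A rule so confined can then remove only one leaf.

&nbsp;

We turn to the proof. Write $X+Y$ for the disjoint union of two classes and $XY$ for their product. Write $x^k$ for a class with a single object, of size $k\in\mathbb Z$. The same letter denotes a class and its generating series. We use three relations:

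- $X\cong Y$ if there is a surgery from $X$ onto $Y$;
- $X\preceq Y$ if $X+Z\cong Y$ for some class $Z$;
- $X\lesssim Y$ if $X\preceq Y+Z$ for some finite class $Z$.

The first two are compatible with sums and products. A finite class $X$ satisfies $X\preceq Y$ as soon as $Y$ has at least as many objects of each size. After adding finite classes to $P$ and $Q$, we may suppose that they have the same series. We have to prove that $P\cong Q$.

Let $T_i$ be the class of trees of type $i$. Removing the root gives $T_i\cong F_i(x,T)$, where the $F_i(x,y)$ are polynomials with nonnegative integer coefficients.

A *context* is a tree in which one subtree has been replaced by a hole of the same type. The path from the root to the hole is the *spine*, and the subtrees that branch off it are the *hanging trees*. Contexts are multiplied by plugging one into another, so they can be treated as words read down the spine. Let $C_{ij}$ be the class of contexts with root of type $i$ and hole of type $j$. It is a class of *loops* if $i=j$.

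Put $L=C_{11}$. Let $G$ consist of the nonempty loops of $L$ whose spine avoids type $1$ between its two ends. Some loop of $G$ has a hanging tree, which can be varied. Hence, for every type $j$ and a suitable $k$,
$$L\cong1+GL,\qquad x^kT_j\preceq G.\tag{3}$$

Let $p$ be the greatest common divisor of the sizes occurring in $L$. By (3), all the trees of type $j$ have the same size $r_j$ modulo $p$, with $0\le r_j<p$. Give a label of type $i$ and weight $w$, with sons of types $j_1,j_2,\dots$, the new weight $(w+r_{j_1}+r_{j_2}+\cdots-r_i)/p$. This is a nonnegative integer, and a tree of type $i$ and size $n$ gets the new size $(n-r_i)/p$. Each summand of $P$ and $Q$ lies in one residue class modulo $p$, and these residue classes can be treated separately. So we may assume that $p=1$. Every type then has trees of all large sizes.

Let $\rho$ be the radius of convergence of $T_1$, let $D$ be the disc $|x|\le\rho$, and put $\omega_n=\rho^{-n}(n+1)^{-3/2}$. Call a Laurent series *tame* if it converges for $0<|x|<\rho$, is analytic at every point of the circle $|x|=\rho$ other than $\rho$, and is an analytic function of $\sqrt{1-x/\rho}$ near $\rho$. Tame series form a ring, in which a power series with no zero in $D$ is invertible. By singularity analysis, the $n$th coefficient of a tame series $f$ is $(\kappa(f)+o(1))\omega_n$, where $\kappa(f)$ is a fixed multiple of the coefficient of the square root.

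We use the Drmota–Lalley–Woods theorem ([FS09], §VII.6) in the following form.

*We have $0<\rho<1$. Each $T_i$ is tame, with $\kappa(T_i)>0$. The series $C_{ij}$ converge for $0\le x<\rho$. For every $x\in D$, the Jacobian matrix of $y-F(x,y)$ with respect to $(x,y)$ has maximal rank at $(x,T(x))$.*

Since zero weights are allowed here, we recall the argument. Let $J(x)$ be the matrix $\partial F/\partial y$ at $(x,T(x))$. Then $(C_{ij})=\sum_kJ^k$ and $T'=\sum_kJ^kF_x$. There are finitely many contexts of size $0$, so $J(0)$ is nilpotent and $\rho>0$. Coefficientwise inequalities $T_i\ge x^kT_j^2$ show that all the $T_i$ have radius $\rho$ and are finite at $\rho$.

The irreducible matrix $J(x)$ has spectral radius less than $1$ for $0<x<\rho$, because $T'$ converges. Its spectral radius at $\rho$ is $1$, since otherwise the implicit function theorem would continue $T$ beyond $\rho$. At the other points of $D$ we have $|T_i(x)|<T_i(\rho)$, so the spectral radius is less than $1$. At $\rho$ the matrix $I-J$ has corank one, with positive left and right null vectors $v$ and $u$, and $vF_x>0$. The curve $y=F(x,y)$ is therefore smooth there, with a parametrization
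$$y=T(\rho)+tu+\cdots,\qquad x=\rho-\lambda t^2+\cdots,\qquad \lambda=\frac{vF_{yy}(u,u)}{2vF_x}>0.$$
This gives tameness and $\kappa(T_i)>0$. Finally $\rho<1$, because $\omega_n$ cannot tend to $0$.

&nbsp;

Our next task is to isolate the classes that are small compared with $L$. A *code* is a class of contexts, all with the same root type, none of which is a prefix of another. Say that $X$ *fits* if $X\preceq\Gamma$ for some code $\Gamma\subset L$. Multiplying loops shows that
$$X\text{ fits}\ \Longrightarrow\ XL\preceq L,\tag{4}$$
$$X_1+\cdots+X_r\text{ and }Y_1,\dots,Y_r\text{ fit}\ \Longrightarrow\ X_1Y_1+\cdots+X_rY_r\text{ fits}.\tag{5}$$
The class $G$ is a code. So by (3), for any $N$, the class $Nx^k$ fits when $k$ is large.

Call $X$ *thin* if $x^kX$ fits for some $k$, and hence for all large $k$. By (5), sums and products of thin classes are thin. Finite classes and the $T_i$ are thin. So is any code contained in some $C_{ij}$, as one sees by putting fixed contexts above and below it.

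Let $B_K$ be the class of the trees, of all types, of size greater than $K$. Call $X$ *light* if it is thin and there is a thin class $X'$ such that
$$X\lesssim B_KX'\qquad\text{for every }K.$$
Finite classes and the $T_i$ are light. Subclasses and sums of light classes are light. So are products, since $XY\lesssim B_K(X'Y+XY')$.

Let $\mathcal K$ be the ring of formal differences of light classes. Thus $X=Y$ in $\mathcal K$ means that $X+Z\cong Y+Z$ for some light $Z$. Let $\mathcal E$ be the subring of those $z\in\mathcal K$ for which $Uz=\Pi$, where $U$ and $\Pi$ are integer polynomials in $x^{\pm1}$ and the $T_i$, and $U$ is invertible in $\mathcal K$. If $z\in\mathcal E$ is invertible in $\mathcal K$, then $z^{-1}\in\mathcal E$. A light class is *elementary* if it lies in $\mathcal E$ and its series is tame. Elementary classes are closed under sums, products and the removal of finitely many objects.

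**Lemma 1.** *Let $\Gamma$ be an elementary code of loops of type $i$ that remains a code when one more context $w$ is added. Then the class $\Gamma^*$ of all products of loops of $\Gamma$ is elementary.*

*Proof.* Extend $w$ to a loop. Then $\Gamma^*w$ is a code, so $\Gamma^*$ is thin. The series $(\Gamma+w)^*$ is dominated by $C_{ii}$, whence $\Gamma(\rho)+\rho^{|w|}\le1$. So $1-\Gamma$ has no zero in $D$, and $\Gamma^*$ is tame.

Let $K$ be large, and let $\Gamma_0$ be a finite set outside which $\Gamma\preceq B_K\Gamma'$. If an element of $\Gamma^*$ has a factor outside $\Gamma_0$, cut around the first such factor. This embeds those elements in $\Gamma^*B_K\Gamma'\Gamma^*$.

Cut any other element of size greater than $K$ after its shortest initial product of size greater than $K$. These initial products form a finite subclass of $\Gamma^*$. As $\Gamma^*$ is tame and $\kappa(T_1)>0$, that subclass is $\preceq NB_K$, with $N$ independent of $K$. Hence
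$$\Gamma^*\lesssim B_K(\Gamma^*\Gamma'\Gamma^*+N\Gamma^*),$$
and $\Gamma^*$ is light. Finally, $\Gamma^*\cong1+\Gamma\Gamma^*$ gives $\Gamma^*=(1-\Gamma)^{-1}\in\mathcal E$. ∎

For a set $S$ of types with $1\notin S$, let $C^S_{ij}$ consist of the nonempty contexts of $C_{ij}$ whose spine has only types of $S$ between its ends. These classes are elementary, by Kleene's induction on $S$. Indeed $C^\emptyset_{ij}$ is a polynomial in $x$ and $T$, and for $m\notin S\cup\{1\}$,
$$C^{S\cup\{m\}}_{ij}\cong C^S_{ij}+C^S_{im}\,(C^S_{mm})^*\,C^S_{mj}.$$
Lemma 1 applies to $C^S_{mm}$, with $w$ a context that leads from type $m$ to type $1$ without returning to $m$. When $S$ contains every type but $1$, we find that $G=C^S_{11}$ is elementary and that
$$C_{ij}\cong\delta_{ij}+C^S_{ij}+C^S_{i1}\,L\,C^S_{1j}.\tag{6}$$

Call *polynomial* a class $\sum_jP_jL^j$ with elementary coefficients. Cutting a marked tree at its marks and at their nearest common ancestors leaves a bounded number of trees and contexts. By (6), $P$ and $Q$ may therefore be taken to be polynomials, and a summand with a mark has positive degree.

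If there is no mark at all, both sides have the form $a(x)T_i+b(x)$ with Laurent polynomials $a$ and $b$. They are then identical, since $T_i$ is irrational. We assume from now on that there is a mark.

We have $G(\rho)\le1$, because $L$ converges below $\rho$. If $G(\rho)<1$, then $L$, the $C_{ij}$ and $T'$ would all be tame, contradicting $\kappa(T_i)>0$. Together with (3) this gives
$$G(\rho)=1,\qquad\kappa(G)>0,\qquad\kappa(G^M)=M\kappa(G).\tag{7}$$

We also need to extract a factor $2$ from $L$, and we borrow von Neumann's device for making a coin fair [vN51]. Write $G=G_1+G_2$, where $G_1$ is a single loop. The class $A=(G_1G_1+G_2G_2)^*$ is elementary by Lemma 1, with $w\in G_1G_2$. Read a loop as a word in $G$, two letters at a time, up to the first pair in $G_1G_2$ or $G_2G_1$. This gives
$$L\cong A(1+G)+2HL,\qquad\text{where }H=AG_1G_2.\tag{8}$$

&nbsp;

The next lemma says that one big tree pays for any thin class inside $L$, and that two big trees pay for it inside a code.

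**Lemma 2.** *Let $X$ be thin. For all large $K$, (a) $B_KX\preceq L$, and (b) $B_K^2X$ fits.*

*Proof.* In a tree of $B_K$, go down from the root, always to the leftmost son whose subtree has size greater than $K$. Cut where no such son exists. This shows that
$$B_K\preceq\Phi_K\Lambda_K.$$
Here $\Phi_K$ is a finite subclass of $B_K$, and $\Lambda_K$ is the class of contexts with no tree of $B_K$ hanging to the left of the spine.

We claim that, for every thin $Y$, the class $\Phi_KY$ fits when $K$ is large. Let $x^kY$ fit. By (7), we can choose $M$ with $\rho^k\kappa(G^M)>\sum_i\kappa(T_i)$. For large $K$, the code $G^M$ then has at least as many objects of each size as the finite class $x^{-k}\Phi_K$. So $x^{-k}\Phi_K$ fits, and the claim follows from (5).

Adding fixed contexts above and below gives $\Lambda_K\preceq YL$, for a finite class $Y$ independent of $K$. Hence $B_KX\preceq\Phi_KXYL\preceq L$ by the claim and (4). This is (a).

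For (b), take a pair $(u,t)\in\Lambda_KB_K$, with $u\in C_{ij}$ and $t$ of type $l$. Choose a context $\alpha\in C_{1i}$. Choose also a context $\beta\in C_{j1}$ having a node of type $l$ in a tree that hangs to the left of its spine. Both depend only on $\tau=(i,j,l)$. Replace the subtree at that node by $t$, obtaining $\beta[t]$, and form the loop $\alpha u\beta[t]$.

When $K$ is large, the tree containing $t$ is the first tree of $B_K$ that hangs to the left of the spine of this loop. Its position determines $u$, $t$ and the end of the loop. So these loops form a code $\Gamma_\tau$, and
$$\Lambda_KB_K\preceq\sum_\tau x^{-k_\tau}\Gamma_\tau,$$
with $k_\tau$ independent of $K$. By the claim, $\sum_\tau\Phi_KXx^{-k_\tau}$ fits for large $K$. By (5), so does $B_K^2X\preceq\sum_\tau\Phi_KXx^{-k_\tau}\Gamma_\tau$. ∎

Say that a class has *order at most $d$* if it is $\preceq ZL^d$ for some light $Z$. As $1\preceq L$, this property is preserved by sums and by multiplication by light classes. It holds for the polynomials of degree at most $d$.

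**Lemma 3.** *Let $k$ be any integer.*

*(a) For every light $X$, there are an integer $N$ and a light $Z$ with $XL\preceq Nx^kL+Z$.*

*(b) If $d\ge1$ and $Z$ has order less than $d$, then $Z\lesssim x^kL^d$.*

*Proof.* (a) By (4) we have $XL\preceq x^{-j}L$ for some $j$, so it suffices to treat $X=1$. Fix $k'$ such that $x^{j-k}$ fits for all $j\ge k'$. Let $G'$ be the thin class attached to the light class $G$. By Lemma 2(b), choose a large $K$ such that $x^{-k'}B_K^2(1+G')^2$ fits. Let $G_0$ be a finite set outside which $G\preceq B_KG'$.

Read a loop as a word in $G$. Stop after the first letter that lies outside $G_0$ or brings the size above $K$. This gives $L\cong E+WL$, where $E$ is finite and $W$ is the class of the prefixes at which we stop. The class $W$ is light, being contained in the product of a finite class by $G$. Moreover
$$W\preceq q(x)B_K(1+G')$$
for some $q\in\mathbb N[x]$. Indeed, the prefixes that end outside $G_0$ account for the term $B_KG'$. The others are finite in number and of size greater than $K$, while $B_K$ contains a tree of size $K+1$. By (4),
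$$L\cong E+WE+W^2L\preceq E+WE+q(x)^2x^{k'}L\preceq(E+WE)+q(1)^2x^kL.$$

(b) We use induction on $d$, for all $k$ at once. For $d=1$ the class $Z$ is light, and $Z\lesssim B_KZ'\preceq x^kL$ by Lemma 2(a).

Let $d\ge2$ and $Z\preceq XL^{d-1}$ with $X$ light. Choose $k'$ such that $2x^{k'-k}$ fits. We have $L\cong(1+G+\cdots+G^{j-1})+G^jL$ for each $j$, and $1+G+\cdots+G^{N-1}\preceq L$. Summing over $j<N$ shows that $NL\preceq L^2+Z_1$ with $Z_1$ light. By (a), therefore, $XL\preceq x^{k'}L^2+Z_2$ with $Z_2$ light. By induction, $Z_2L^{d-2}\lesssim x^{k'}L^{d-1}\preceq x^{k'}L^d$. Hence $Z\lesssim2x^{k'}L^d\preceq x^kL^d$. ∎

&nbsp;

We can now prove the identity with subtraction allowed. The difficulty is that a relation among the series $T_i$ need not follow from the equations $y_i=F_i(x,y)$, which may define a reducible curve. We remove the other components by inverting a suitable element of $\mathcal K$.

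**Lemma 4.** *An element of $\mathcal E$ whose series is zero is zero.*

*Proof.* It suffices to treat a polynomial $\Pi\in\mathbb Z[x,y]$ whose series $\Pi(x,T(x))$ vanishes. Let $\mathfrak i$ be the ideal of $\mathbb Z[x,y]$ generated by the $y_i-F_i$, and let $\mathfrak a$ be the ideal of those $U$ for which $U\Pi\in\mathfrak i$. For $U\in\mathfrak a$ we have $U\Pi=0$ in $\mathcal K$. We identify a polynomial with the series obtained by putting $y=T(x)$.

First, some $U_0\in\mathfrak a$ has constant term $1$ as a series. Let $\mathfrak m=(x,\,y-T(0))$. Since $J(0)$ is nilpotent, the $\mathfrak m$-adic completion of $\mathbb Z[x,y]/\mathfrak i$ is $\mathbb Z[[x]]$, and $\Pi$ vanishes there. By Krull's intersection theorem, $\Pi$ is annihilated modulo $\mathfrak i$ by an element of $1+\mathfrak m$.

Next, let $x_0\in D$. By the rank condition, the local ring of $\mathbb C[x,y]/\mathfrak i$ at $(x_0,T(x_0))$ is regular of dimension one. The polynomial $\Pi$ vanishes at points of the curve that accumulate at this point, so it is zero in the local ring. Thus $\Pi$ is annihilated modulo $\mathfrak i$ by a complex polynomial that does not vanish at the point. Expanding its coefficients in a basis of $\mathbb C$ over $\mathbb Q$, we obtain an element of $\mathfrak a$ that does not vanish at $x_0$.

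By compactness, there are $U_0,U_1,\dots,U_r\in\mathfrak a$ with no common zero in $D$. They generate the unit ideal of the disc algebra, in which polynomials are dense. So there are polynomials $W_j(x)$ with $|1-\sum W_jU_j|<1$ on $D$, and averaging with their conjugates makes them real. After dividing by $\sum W_jU_j$, we may suppose that the $W_j$ are tame real power series with $\sum W_jU_j=1$.

We make these series integral. For $j\ge1$, choose the coefficients of a power series $E_j$ successively in $[0,1)$ so that $V_j=W_j+E_jU_0$ has integer coefficients. Put $V_0=W_0-\sum_{j\ge1}E_jU_j$. Then
$$V_0U_0+V_1U_1+\cdots+V_rU_r=1.\tag{9}$$
So $V_0$ has integer coefficients too, $U_0$ being a unit of $\mathbb Z[[x]]$. All the $V_j$ are tame, because $\rho<1$.

Let $V_j^K$ be the part of $V_j$ of degree at most $K$, and put $h=1-\sum V_j^KU_j$. Then $h\Pi=\Pi$ in $\mathcal K$. We claim that, for large $K$, we can write $h=h^+-h^-$ in $\mathcal K$, where $h^+$ and $h^-$ are elementary classes and
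$$h^++h^-\preceq B_KX,\qquad\text{with $X$ thin and independent of }K.\tag{10}$$

To see this, take the absolute values of the coefficients of $V_j^K$. They are $O(\omega_n)$, so they define a finite class that is $\preceq X_0$, where $X_0$ is a fixed polynomial in $x$ and $T_1$. Split each $T_i$ into $T_i^{\le K}+T_i^{>K}$ according to size, and expand the monomials of the $U_j$. The terms that contain some factor $T_i^{>K}$, taken without their signs, add up to a class $\preceq B_KX_0X_1$, where $X_1$ is a fixed polynomial in $x$ and $T$.

What remains of $h$ is the polynomial $1-\sum V_j^KU_j(x,T^{\le K})$ in $x$ alone. By (9) it has no term of degree at most $K$. Its coefficients are dominated by those of a fixed tame series. So its positive and negative parts add up to a finite class $\preceq NB_K$, with $N$ independent of $K$. This proves (10), with $X=X_0X_1+N$.

By Lemma 2(b), we can choose $K$ such that $2B_K^2X^2$ fits. There is then a code that contains disjoint classes
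$$\Gamma^+\cong(h^+)^2+(h^-)^2\qquad\text{and}\qquad\Gamma^-\cong2h^+h^-,$$
and at least one more loop. By Lemma 1, the class $(\Gamma^++\Gamma^-)^*$ is light. Split it into $S^++S^-$, according as the number of factors in $\Gamma^-$ is even or odd. Removing the first factor gives
$$S^+\cong1+\Gamma^+S^++\Gamma^-S^-,\qquad S^-\cong\Gamma^+S^-+\Gamma^-S^+.$$
Hence $(1-h^2)(S^+-S^-)=1$ in $\mathcal K$. Since $(1-h^2)\Pi=0$, we conclude that $\Pi=0$. ∎

**Lemma 5.** *If two polynomials $X$ and $Y$ of degree at most $e$ have the same series, then $X+R\cong Y+R$ for some class $R$ of order at most $e$.*

*Proof.* The formal differences of classes of order at most $e$ form a $\mathcal K$-module. By (3), we have $L^j=(1-G)^{e-j}L^e$ in this module for $j\le e$. So $X-Y=zL^e$ with $z\in\mathcal E$. The series of $z$ is zero, and Lemma 4 gives $z=0$. ∎

&nbsp;

It remains to cancel $R$. Write $P=\sum P_jL^j$ and $Q=\sum Q_jL^j$, and let $d\ge1$ be the larger of the two degrees. Multiply the common series by $(1-G)^d$ and let $x$ tend to $\rho$. By (7) we get $P_d(\rho)=Q_d(\rho)$, so both $P_d$ and $Q_d$ are nonempty. By (4), $x^kL^d\preceq P$ and $x^kL^d\preceq Q$ for large $k$.

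Lemma 5 gives $P+R\cong Q+R$, with $R$ of order at most $d$. By Lemma 3(a), there are an integer $N$ and a class $Z$ of order less than $d$ such that
$$R\preceq NP+Z\qquad\text{and}\qquad R\preceq NQ+Z.$$
Write $X\sim Y$ if $X+Z\cong Y+Z$ for some class $Z$ of order less than $d$. This equivalence is compatible with sums and with multiplication by light classes. We have just shown that
$$P+NP\sim Q+NP\qquad\text{and}\qquad P+NQ\sim Q+NQ.$$

It follows that $mP\sim mQ$ for every $m\ge2N$, by an exchange familiar from the theory of separative monoids [AGOP98]. Turn the copies of $P$ into copies of $Q$ one at a time. At each step, $N$ of the other $m-1$ copies are of the same kind, so one of the two relations above applies.

Choose $l$ such that $m=2^{l-1}\ge2N$, and put
$$X=mH^lP_dL^d,\qquad Y=mH^lQ_dL^d.$$
Applying (8) $l$ times gives
$$P\cong2X+E,\qquad Q\cong2Y+E',$$
where $E$ and $E'$ are polynomials of degree less than $d$. Multiplying $mP\sim mQ$ by $H^l$ gives
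$$X+X^-\sim Y+Y^-,$$
where $X^-=mH^l\sum_{j<d}P_jL^j$ and $Y^-=mH^l\sum_{j<d}Q_jL^j$. The polynomials $E+2Y^-$ and $E'+2X^-$ have the same series and degree less than $d$, so Lemma 5 gives $E+2Y^-\sim E'+2X^-$. Adding one suitable class to both $X^-$ and $Y^-$, we obtain classes $Z_1$, $Z_2$, $Z_3$ of order less than $d$ such that
$$X+Z_1\cong Y+Z_2,\qquad E+2Z_2+Z_3\cong E'+2Z_1+Z_3.\tag{11}$$

The classes $Z_i$ can be borrowed from one half of $P$ while the other half is being converted. Write $\approx$ for equivalence by surgery after finite classes have been added to both sides. Each of $X$ and $Y$ contains a copy of some $x^kL^d$. So by Lemma 3(b) there are classes $X_0$ and $Y_0$ with
$$X\approx X_0+Z_1,\qquad Y\approx Y_0+2Z_1+Z_3.$$
Using (11), we get
$$\begin{aligned}
P&\approx X_0+(X+Z_1)+E\\
&\cong X_0+Y+Z_2+E\\
&\approx (X+Z_1)+Y_0+Z_3+Z_2+E\\
&\cong Y+Y_0+(E+2Z_2+Z_3)\\
&\cong Y+(Y_0+2Z_1+Z_3)+E'\approx Q.
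\end{aligned}$$
The resulting surgery maps the objects of $P$ onto those of $Q$ in all large sizes. The remaining objects are finite in number and equinumerous size by size, so finitely many more rules match them. Thus $P\cong Q$, and the theorem is proved. ∎

The argument used only that $P$ and $Q$ are polynomials in $L$, one of them of positive degree. When $p=1$, it therefore also gives a surgery for every nonlinear identity between two polynomials, with nonnegative integer coefficients, in $x$, the $T_i$ and their derivatives, provided that a derivative occurs.
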